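\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vL}{\mathrm{L}}
\newcommand{\vR}{\mathrm{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[From local associativity to global quantization]
{From local associativity to global deformation quantization of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Felder and Tomassini
that a Poisson manifold is quantized by the horizontal sections of a
flat bundle of Kontsevich algebras. In place of the formality theorem
we use only the associativity of the local star product, with
additional variables. The same method identifies the center with the
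algebra of Casimir functions, without the theorem on cup products.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a paracompact smooth manifold of dimension $d$ with a Poisson
bracket $\{f,g\}=\alpha(df,dg)$. We use the notion of quantization
of \cite{BFFLS}, in the form given to it in \cite{CFT}.

\medskip

\noindent{\bf Definition.}
A {\em star product} on $M$ is an associative $\R[[\epsilon]]$-bilinear
product $fg+\sum_{n\geq1}\epsilon^nP_n(f,g)$ on $C^\infty(M)[[\epsilon]]$,
with unit $1$, such that the $P_n$ are bidifferential operators and
$P_1(f,g)-P_1(g,f)=2\{f,g\}$. An $\R[[\epsilon]]$-algebra $\mathcal A$ is a
{\em quantization} of $C^\infty(M)$ if there is an isomorphism of
$\R[[\epsilon]]$-modules $\rho:C^\infty(M)[[\epsilon]]\to\mathcal A$ under
which its product becomes a star product. Such a $\rho$ is called
a {\em quantization map}.

\medskip

Modules carry the $\epsilon$-adic topology, so $\rho$ is automatically a
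homeomorphism and the product is continuous.

Let $E_0$ be the bundle of infinite jets of functions on $M$ and $D_0$ its
canonical flat connection. Choose at each $x\in M$ a formal coordinate
system $\varphi_x$, given up to $\GL(d,\R)$ and depending smoothly on $x$.
Kontsevich's formula \cite{K}, written in the coordinates $\varphi_x$, turns
$E=E_0[[\epsilon]]$ into a bundle of associative algebras. A connection on $E$
is {\em compatible} if it obeys the Leibniz rule for this product $\star$.
Our aim is to give simpler proofs of the two theorems of Cattaneo, Felder
and Tomassini \cite{CFT}.

\begin{thm}\label{t-1}
For every choice of the classes of the $\varphi_x$, the bundle $E$ has a flat
compatible connection $\bar D=D_0+\epsilon D_1+\epsilon^2D_2+\cdots$ whose
algebra of horizontal sections $H^0(E,\bar D)$ is a quantization of
$C^\infty(M)$.
\end{thm}

\begin{thm}\label{t-2}
Let $Z_0\subset C^\infty(M)$ be the algebra of Casimir functions and $Z$ the
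center of $H^0(E,\bar D)$. The quantization map can be chosen so that it
restricts to an isomorphism of algebras $Z_0[[\epsilon]]\to Z$.
\end{thm}

The passages from $\R^d$ to $M$ known to us, namely Kontsevich's
\cite{K}, \cite{K2}, that of \cite{CFT}, \cite{CFT2}, and Dolgushev's
\cite{D}, all start from the formality theorem on $\R^d$. In \cite{CFT} three
of its $L_\infty$ identities are read in the Lie algebra cohomology of formal
vector fields and carried to $M$ by formal geometry. They give a compatible
connection $D$, a formula for its curvature and a Bianchi identity.
Theorem \ref{t-2} requires two more identities, and also Kontsevich's theorem
on cup products \cite[Sect.~8]{K}, \cite{MT}.

The point of this paper is that all this input follows from the associativity
of the local formula, because that formula is the same in every dimension.
The components of $D_0$ are commuting Poisson vector fields. We make them
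Hamiltonian by adjoining momenta $p_1,\dots,p_d$, and apply the local
formula to the enlarged Poisson structure. Then
\[
\frac1{2\epsilon}[p_i,\cdot\,]_\star\qquad\text{and}\qquad
\frac1{4\epsilon^2}[p_i,p_j]_\star
\]
are the components of a connection and of its Weyl curvature. The three
identities become the Leibniz rule and the Jacobi identity for commutators.
Adjoining central variables gives the multiplicativity in Theorem \ref{t-2}
in a few lines.

The only result we quote is thus the convergence and associativity of
Kontsevich's formula (Theorem \ref{t-K}), which is needed already to define
the algebra bundle $E$. Kontsevich obtains it as one case of formality, and we
do not offer a new proof of it. We use no other case, and no Hochschild or Lie
algebra cohomology, manifold of coordinate systems or spectral sequence.

Several ingredients are borrowed. The bundle $E$ and the plan of first
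deforming $D_0$ and then removing the curvature come from \cite{CFT}. The second
step is Fedosov's iteration \cite{F}, which was applied to jet bundles in
\cite{CFT2} and \cite{D}. For symplectic manifolds and the Moyal product,
Grigoriev and Lyakhovich \cite{GL} wrote Fedosov's connection as a commutator
on a phase space extended by momenta. The quantization of Poisson vector fields
by means of formality is discussed in \cite{JSW} and \cite{S}. The vanishing of
weights that we need is essentially Kontsevich's \cite[Sect.~7]{K}. What appears
to be new is the deduction of Propositions \ref{p-identities} and
\ref{p-casimir} from associativity.

Section \ref{s-formal} fixes the notation for jets. In Section \ref{s-local} we
recall the local formula and introduce the momenta. Theorem \ref{t-1} is proved
in Section \ref{s-global} and Theorem \ref{t-2} in Section \ref{s-center}.
Appendix \ref{app} contains an elementary proof of the vanishing of weights.

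\section{Formal coordinates}\label{s-formal}
A formal coordinate system at $x$ is the infinite jet at $0$ of a local
diffeomorphism $(\R^d,0)\to(M,x)$. Smooth families of $\GL(d,\R)$-classes of such
jets exist: the exponential map of a Riemannian metric gives one. We fix any
such family.

Let $U\subset M$ be an open set with coordinates $x^1,\dots,x^d$ and let
$\varphi_x$, $x\in U$, be a smooth choice of representatives. Taylor expansion
in the coordinates $\varphi_x$ identifies the sections of $E_0$ over $U$ with
$C^\infty(U)[[y^1,\dots,y^d]]$. The jet $jf$ of a function $f$ is the expansion of
$f(\varphi_x(y))$. The expansion $\alpha_x$ of $(\varphi_x^{-1})_*\alpha$ defines a
Poisson bracket in the $2d$ variables $(x,y)$, for which the $x^i$ are Casimir
functions. The canonical connection is
\[
D_0=\sum_i dx^i\,V_i,\qquad V_i=\frac{\partial}{\partial x^i}+\psi_i,\qquad
\psi_i=-\Bigl(\frac{\partial\varphi_x}{\partial y}\Bigr)^{-1}
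\frac{\partial\varphi_x}{\partial x^i},
\]
where $\psi_i$ is viewed as a vector field in the $y$-directions. In the variables
$x$ and $z=\varphi_x(y)$, the field $V_i$ is just $\partial/\partial x^i$, while
$\alpha_x$ and $jf$ become $\alpha(z)$ and $f(z)$. Therefore {\em the $V_i$ are
commuting Poisson vector fields, and they annihilate $jf$}.

A change of representatives $\varphi_x\mapsto\varphi_x\circ g(x)$, with
$g:U\to\GL(d,\R)$, acts on sections and on $\alpha_x$ by the linear substitution
$y\mapsto g(x)y$. It acts on $\psi_i$ by the same substitution, followed by
the addition of the {\em linear} vector field $-g^{-1}(\partial g/\partial x^i)y$.

In each chart there is a unique representative with $\varphi_x(y)=x+y+O(y^2)$.
With this choice the $y^i$ transform as fiber coordinates on $TM$, and
$\psi_i=-\partial/\partial y^i+O(y)$. Hence the following operators on the space
$\Omega(E)$ of $E$-valued differential forms are globally defined. On $l$-forms
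homogeneous of degree $k$ in $y$, with $k+l>0$, put
\[
\delta=\sum_i dx^i\frac{\partial}{\partial y^i},\qquad
\kappa=\frac1{k+l}\sum_i y^i\,\iota\Bigl(\frac{\partial}{\partial x^i}\Bigr),
\qquad\sigma=0,
\]
where $\iota$ is contraction. For $k=l=0$ put $\delta=\kappa=0$ and $\sigma=1$.
Thus $\sigma$ evaluates a section at $y=0$. By Euler's identity and the
skew-symmetry of contractions,
\begin{equation}\label{e-homotopy}
\delta\kappa+\kappa\delta=1-\sigma,\qquad\kappa^2=0,\qquad\sigma\kappa=0.
\end{equation}

\section{The Kontsevich star product with additional variables}\label{s-local}
\subsection{The local formula}
Let $\beta$ be a bivector field in variables $u^1,\dots,u^m$. We write
$\{f,g\}=\beta(df,dg)$, whether or not the Jacobi identity holds. Let $G_n$ be the
set of directed graphs with vertices $1,\dots,n,\vL,\vR$, without loops or repeated
edges, in which an ordered pair of edges starts at each of $1,\dots,n$ and no edge
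starts at $\vL$ or $\vR$.

For $\Gamma\in G_n$, label each edge by one of the variables. Put $f$ at $\vL$, $g$ at
$\vR$, and $\{u^i,u^j\}$ at any vertex whose outgoing edges are labeled $u^i,u^j$.
Differentiate the function at each vertex with respect to the labels of its
incoming edges, multiply the results, and sum over all labelings. Call the sum
$B_\Gamma(f,g)$.

Next place the vertices $1,\dots,n$ at distinct points $z_1,\dots,z_n$ of the upper
half-plane $\HH$, and $\vL,\vR$ at $0,1$. To an edge from $a$ to $b$ attach the
differential of $\phi(a,b)=\arg\bigl((b-a)/(b-\bar a)\bigr)$. Let $\omega_\Gamma$ be the
product of these $2n$ one-forms, in the order of the edges. Set
\[
W_\Gamma=\frac1{n!\,(2\pi)^{2n}}\int_{\HH^n}\omega_\Gamma,\qquad
f\star g=\sum_{n\geq0}\epsilon^n\sum_{\Gamma\in G_n}W_\Gamma B_\Gamma(f,g)
=fg+\epsilon\{f,g\}+O(\epsilon^2).
\]

\begin{thm}[Kontsevich {\cite[Sect.~2]{K}}]\label{t-K}
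The integrals $W_\Gamma$ converge absolutely. For every $m$ and every Poisson
bivector field $\beta$, the product $\star$ is associative.
\end{thm}

The theorem holds for formal power series as well as for smooth functions
\cite[Sect.~7]{K}. By Taylor expansion at each point, it also holds for functions
that are smooth in some variables and formal in the others.

The formula is visibly $\GL(m,\R)$-equivariant. We call a variable a
{\em parameter} if its brackets with all variables vanish. No edge can be labeled
by a parameter. So $\star$ is computed separately for each value of the parameters,
and is bilinear over functions of them. We need two facts about the weights, both
proved in Appendix \ref{app}.

\begin{lemma}\label{l-weights}
Let $\beta$ be any bivector field.
\begin{enumerate}
\item[(i)] If $n\geq1$ and no edge ends at $\vL$, or none ends at $\vR$, then
$W_\Gamma=0$. In particular $1$ is a unit for $\star$.
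\item[(ii)] If $p$ is one of the variables and all $\{p,u^i\}$ are affine functions,
then $[p,h]_\star=2\epsilon\{p,h\}$ for every $h$.
\end{enumerate}
\end{lemma}

\subsection{Momenta}
Given vector fields $\xi_1,\dots,\xi_r$ in the variables $u$, adjoin new variables
$p_1,\dots,p_r$ and extend the bracket by
\begin{equation}\label{e-extension}
\{p_a,f\}=\xi_af,\qquad\{p_a,p_b\}=0.
\end{equation}
Here and below, $f$ and $g$ are functions of $u$ only.

The coefficients of the extended bracket do not depend on the $p_a$. So in a nonzero
term, {\em an edge labeled by a momentum must end at $\vL$ or $\vR$}. In particular no
such edge occurs in $f\star g$, and this product is unchanged by the extension.

Now put $p_a$ at $\vL$ or $\vR$. By Lemma \ref{l-weights}~(i), in a nonzero term with
$n\geq1$ this vertex receives exactly one edge. That edge is labeled $p_a$, and starts
at a vertex carrying a component of $\pm\xi_a$. If there are two edges labeled by
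momenta, they start at different vertices, since $\{p_a,p_b\}=0$. All remaining
vertices among $1,\dots,n$ carry components of $\beta$. Therefore
\begin{equation}\label{e-AF}
[p_a,f]_\star=2\epsilon\,A(\xi_a)f,\qquad
[p_a,p_b]_\star=4\epsilon^2F(\xi_a,\xi_b),
\end{equation}
where $A(\xi)f$ and $F(\xi,\eta)$ are power series in $\epsilon$ that do not involve the
momenta. They are given by $\GL(m,\R)$-equivariant sums over graphs, with $A$ linear
in $\xi$ and $F$ bilinear and skew-symmetric. If the vector fields have no component
along some parameter, then $A$ and $F$ are again computed separately for each of its
values.

We have $A(\xi)1=0$ and $A(\xi)=\xi+O(\epsilon)$. The coefficient of $\epsilon^n$ in
$A(\xi)$ is a differential operator of order at most $n+1$, because it comes from
$G_{n+1}$ and edges are not repeated. Finally, Lemma \ref{l-weights}~(ii) gives
\begin{equation}\label{e-affine}
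A(\theta)=\theta,\qquad F(\theta,\eta)=0\qquad
\text{if the vector field $\theta$ is affine.}
\end{equation}

\begin{proposition}\label{p-identities}
Let $\beta$ be Poisson and let $\xi_1,\dots,\xi_r$ be commuting Poisson vector fields.
Write $A_a=A(\xi_a)$ and $F_{ab}=F(\xi_a,\xi_b)$. Then
\begin{enumerate}
\item[(i)] $A_a(f\star g)=A_af\star g+f\star A_ag$,
\item[(ii)] $A_aA_bf-A_bA_af=[F_{ab},f]_\star$,
\item[(iii)] $A_aF_{bc}+A_bF_{ca}+A_cF_{ab}=0$.
\end{enumerate}
\end{proposition}

\noindent{\it Proof:}
The hypotheses say precisely that the extended bracket \eqref{e-extension} obeys the
Jacobi identity. By Theorem \ref{t-K} in dimension $m+r$, its product $\star$ is
associative. In view of \eqref{e-AF}, (i) is the Leibniz rule for
$[p_a,\cdot\,]_\star$, and (ii), (iii) are the Jacobi identity for the commutators of
$p_a,p_b,f$ and of $p_a,p_b,p_c$.
$\square$

\section{Quantization of Poisson manifolds}\label{s-global}
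\subsection{The deformed connection}
We apply Section \ref{s-local} over $U$, with $u=(x,y)$ and $\beta=\alpha_x$. The
$x^i$ are parameters, so $\star$ is the fiberwise Kontsevich product of $E$. It is
globally defined by equivariance. Together with the wedge product it makes $\Omega(E)$
a graded algebra, whose graded commutator we denote by $[\,\cdot,\cdot\,]_\star$. Put
\[
D=\sum_i dx^iA(V_i),\qquad F^M=\frac12\sum_{i,j}F(V_i,V_j)\,dx^i\wedge dx^j.
\]

\begin{proposition}\label{p-D}
These formulae define on $M$ a compatible connection $D=D_0+O(\epsilon)$ on $E$ and a
two-form $F^M\in\Omega^2(E)$, with $D^2=[F^M,\cdot\,]_\star$ and $DF^M=0$.
\end{proposition}

\noindent{\it Proof:}
Applying \eqref{e-affine} to $\partial/\partial x^i$, we find
\[
D-D_0=\sum_i dx^i\bigl(A(\psi_i)-\psi_i\bigr),\qquad
F^M=\frac12\sum_{i,j}F(\psi_i,\psi_j)\,dx^i\wedge dx^j.
\]
The right-hand sides are computed separately for each $x$. Hence $D$ is a connection,
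and $D$, $F^M$ do not depend on the coordinates $x^i$. The right-hand sides are also
$\GL(d,\R)$-equivariant, and by \eqref{e-affine} they do not change when linear vector
fields are added to the $\psi_i$. So they do not depend on the representatives
$\varphi_x$ either. The three identities are Proposition \ref{p-identities} for the
commuting Poisson vector fields $V_i$.
$\square$

\subsection{The flat connection}
Give $y^i$ degree $1$, $\epsilon$ degree $2$, and forms on $M$ degree $0$. The space
$\Omega(E)$ is complete for the resulting decreasing filtration, and $\kappa$ raises the
degree by one. The product respects the filtration, since its $\epsilon^n$ term has at
most $2n$ derivatives. The operator $D+\delta$ does not lower the degree: this holds
for $D_0+\delta$ because $\psi_i=-\partial/\partial y^i+O(y)$, and for $n\geq1$ the
$\epsilon^n$ term has order at most $n+1\leq2n$.

For any $\gamma\in\Omega^1(E)$, the operator $\bar D=D+[\gamma,\cdot\,]_\star$ is a
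compatible connection equal to $D_0$ modulo $\epsilon$. With
$\bar F=F^M+D\gamma+\gamma\star\gamma$, Proposition \ref{p-D} gives
\[
\bar D^2=[\bar F,\cdot\,]_\star,\qquad\bar D\bar F=0,
\]
the latter because $D\bar F=[F^M+D\gamma,\gamma]_\star=-[\gamma,\bar F]_\star$.
The operator $K=\kappa(\bar D+\delta)$ raises the degree, so $1-K$ is invertible. By
\eqref{e-homotopy},
\begin{equation}\label{e-K}
1-K=\sigma+\delta\kappa-\kappa\bar D.
\end{equation}
Consequently, for $b\in\Omega^l(E)$ with $l>0$,
\begin{equation}\label{e-unique}
\kappa b=0\ \text{ and }\ \bar Db=0\quad\Longrightarrow\quad b=0.
\end{equation}

\begin{lemma}\label{l-flat}
There is a $\gamma\in\Omega^1(E)$ with $\bar F=0$. For this $\gamma$ the connection
$\bar D$ is flat.
\end{lemma}

\noindent{\it Proof:}
Since $\kappa$ raises the degree, the equation
\[
\gamma=\kappa\bigl(F^M+(D+\delta)\gamma+\gamma\star\gamma\bigr)
\]
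has a unique solution, obtained by iteration. It obeys $\kappa\gamma=0$. Hence
$\kappa\bar F=\gamma-\kappa\delta\gamma=\delta\kappa\gamma=0$, and \eqref{e-unique}
gives $\bar F=0$.
$\square$

\subsection{Horizontal sections}
From now on $\bar D=D+[\gamma,\cdot\,]_\star$ is flat. Its horizontal sections form an
algebra, because it is compatible.

\begin{proposition}\label{p-tau}
The map $\tau f=\sum_{n\geq0}K^nf$ is a quantization map from
$C^\infty(M)[[\epsilon]]$ onto $H^0(E,\bar D)$. Its inverse is $\sigma$.
\end{proposition}

\noindent{\it Proof:}
For a section $a$, \eqref{e-K} reads $(1-K)a=\sigma a-\kappa\bar Da$. If $a$ is
horizontal, this gives $a=\tau\sigma a$. Conversely, if $a=\tau f$, it gives
$f=\sigma a-\kappa\bar Da$. Applying $\sigma$ we get $\sigma a=f$, and then
$\kappa\bar Da=0$. As $\bar D^2=0$, \eqref{e-unique} yields $\bar Da=0$. So $\tau$ and
$\sigma$ are mutually inverse isomorphisms of $\R[[\epsilon]]$-modules.

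The transported product $f\star_Mg=\sigma(\tau f\star\tau g)$ is associative. Since
$\bar D1=0$, we have $\tau1=1$, so $1$ is its unit. Let $f,g\in C^\infty(M)$. The
operator $K$ raises the degree and is of first order in $x$. So the component of
$\tau f$ of degree $k$ is a differential operator of order at most $k$ applied to $f$.
The coefficient of $\epsilon^n$ in $f\star_Mg$ involves only the components of $\tau f$
and $\tau g$ of degree at most $2n$, and is therefore bidifferential. Finally
$Kf=\kappa\,df$, so $\tau f=f+\sum_iy^i\partial f/\partial x^i$ up to terms of degree at
least $2$. Hence
\[
f\star_Mg=\sigma(\tau f)\,\sigma(\tau g)
+\epsilon\,\sigma\{\tau f,\tau g\}+O(\epsilon^2)
=fg+\epsilon\,\alpha(df,dg)+O(\epsilon^2).\qquad\square
\]

\medskip

Theorem \ref{t-1} follows from Lemma \ref{l-flat} and Proposition \ref{p-tau}.

\medskip

\noindent{\bf Remark.} In \cite{CFT} one may add to $F^M$ a term $\epsilon\omega$, with
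$\omega$ a $D$-closed central two-form. The identities of Proposition \ref{p-D} are
unaffected, so all our arguments apply to this variant as well.

\section{Casimir functions and the center}\label{s-center}
\subsection{The local statement}
We return to a Poisson structure $\beta$ in variables $u$. For a function $c$ of $u$,
adjoin a parameter $w$, write $\partial_w=\partial/\partial w$, and set
\[
R(c)=A(c\,\partial_w)\,w.
\]
In each graph for $A(c\,\partial_w)$ exactly one edge is labeled $w$. As neither $c$ nor
$\beta$ depends on $w$, this edge must end at the argument of the operator. So
$A(c\,\partial_w)$ annihilates the functions independent of $w$. Moreover $R(c)$ is
independent of $w$, and only edges starting at copies of $\beta$ differentiate $c$.
Thus $R=1+O(\epsilon)$ is a $\GL(m,\R)$-equivariant series of differential operators,
computed separately for each value of the parameters. By \eqref{e-affine}, $R(1)=1$.

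\begin{proposition}\label{p-casimir}
Let $c,c'$ be Casimir functions of $\beta$.
\begin{enumerate}
\item[(i)] $R(c)$ is central.
\item[(ii)] If $\xi$ is a Poisson vector field with $\xi c=0$, then $A(\xi)R(c)=0$.
\item[(iii)] $R(cc')=R(c)\star R(c')$.
\end{enumerate}
\end{proposition}

\noindent{\it Proof:}
(i) The vector field $c\,\partial_w$ is Poisson, so $A(c\,\partial_w)$ is a derivation by
Proposition \ref{p-identities}~(i). A derivation preserves the center, and $w$ is central.

(ii) The fields $\xi$ and $c\,\partial_w$ commute. By Proposition
\ref{p-identities}~(ii), the commutator of $A(\xi)$ and $A(c\,\partial_w)$ is inner, so it
annihilates $w$. Since $A(\xi)w=wA(\xi)1=0$, this is the claim.

(iii) Adjoin two parameters $q,v$. The Poisson vector field
$\xi=\partial_q+c\,\partial_v$ annihilates the Casimir function $(v-qc)c'$. By (ii),
\[
A(\xi)\bigl(v\star R(c')-q\star R(cc')\bigr)=0.
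\]
The derivation $A(\xi)=\partial_q+A(c\,\partial_v)$ sends $q$ to $1$ and $v$ to $R(c)$, and it
annihilates the functions of $u$ alone. So the left-hand side is
$R(c)\star R(c')-R(cc')$.
$\square$

\subsection{A quantization map adapted to the center}
For $f\in C^\infty(M)$, form $R(jf)$ with $\beta=\alpha_x$. By equivariance this is a
global section of $E$. Put
\[
Tf=\sigma R(jf),\qquad\rho=\tau\circ T,
\]
and extend these maps $\R[[\epsilon]]$-linearly. Then $T=1+O(\epsilon)$ is a series of
differential operators on $M$ with $T1=1$. The product transported by $\rho$ is
$T^{-1}(Tf\star_MTg)$. It is bidifferential with unit $1$, and its first order term
differs from that of $\star_M$ by a symmetric expression. So $\rho$ is a quantization map.

Let $f\in Z_0$. Then $jf$ is a Casimir function of $\alpha_x$, annihilated by the $V_i$.
By Proposition \ref{p-casimir}~(i) and (ii), $R(jf)$ is central and $DR(jf)=0$. Hence
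$\bar DR(jf)=0$, and Proposition \ref{p-tau} gives $\rho f=R(jf)$. By Proposition
\ref{p-casimir}~(iii), $\rho$ therefore restricts to an injective algebra homomorphism
$Z_0[[\epsilon]]\to Z$.

To see that it is onto, suppose that $\rho(f_0+\epsilon f_1+\cdots)\in Z$. Its commutator
with $\rho g$ is $2\epsilon\rho\{f_0,g\}+O(\epsilon^2)$, so $f_0\in Z_0$. Subtracting
$\rho f_0$ and dividing by $\epsilon$, we find $\rho(f_1+\epsilon f_2+\cdots)\in Z$. By
induction all $f_n$ lie in $Z_0$. This proves Theorem \ref{t-2}.

\appendix
\section{Vanishing of weights}\label{app}
We prove Lemma \ref{l-weights}. Let $\Gamma\in G_n$, $n\geq1$, and fix a vertex
$j\in\{1,\dots,n\}$. The angles $\phi$ are invariant under real translations and
dilations. If $z_j=\lambda+\mathrm i\mu$, the map $z\mapsto(z-\lambda)/\mu$ moves $z_j$ to
$\mathrm i$ and the vertices $\vL,\vR$ to $s=-\lambda/\mu$, $t=(1-\lambda)/\mu$. The map
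$(\lambda,\mu)\mapsto(s,t)$ is a diffeomorphism of $\HH$ onto $\{s<t\}$, with Jacobian
$\mu^{-3}>0$. Thus
\[
n!\,(2\pi)^{2n}\,W_\Gamma=\int_{\{s<t\}\times\HH^{n-1}}\omega_\Gamma,
\]
where now $z_j=\mathrm i$ and $\vL,\vR$ are at $s,t$. If $\vL$ or $\vR$ receives no edge,
then $ds$ or $dt$ does not occur in $\omega_\Gamma$, and the integral vanishes. This
proves (i).

Let $\bar\Gamma$ be $\Gamma$ with $\vL$ and $\vR$ exchanged, so that
\[
[p,h]_\star=2\epsilon\{p,h\}+\sum_{n\geq2}\epsilon^n\sum_{\Gamma\in G_n}
(W_\Gamma-W_{\bar\Gamma})B_\Gamma(p,h).
\]
Exchanging $s$ and $t$ reverses the orientation. Hence
\begin{equation}\label{e-difference}
n!\,(2\pi)^{2n}\,(W_\Gamma-W_{\bar\Gamma})=\int_{\R^2\times\HH^{n-1}}\omega_\Gamma.
\end{equation}
To prove (ii), we show that this integral vanishes if $n\geq2$ and $B_\Gamma(p,h)\neq0$.
By (i) we may assume that $\vL$ receives an edge. Since $\vL$ carries $p$, this edge is
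unique and is labeled $p$. It starts at a vertex $k$ carrying one of the affine functions
$\pm\{p,u^i\}$, so $k$ receives at most one edge. Choose $j\neq k$.

The variable $s$ occurs in \eqref{e-difference} only in the factor $d\phi(z_k,s)$, and
integration over $s\in\R$ replaces this factor by the constant $\pm2\pi$. In what remains,
$z=z_k$ occurs in one factor $d\phi(z,b)$ and in at most one factor $d\phi(a,z)$. If the
latter is absent, the top degree form is zero. Otherwise, by Fubini's theorem, it suffices
to show that
\[
\int_{z\in\HH}d\phi(a,z)\wedge d\phi(z,b)=0,\qquad a\in\HH,\quad b\in\HH\cup\R.
\]
Modulo $2\pi$ we have
\[
\phi(a,z)=\arg(z-a)-\arg(z-\bar a),\qquad\phi(z,b)=\arg(z-b)+\arg(z-\bar b).
\]
These expressions make sense on $\C$ minus finitely many points. Under the orientation
reversing map $z\mapsto\bar z$, the first is even and the second is odd. So the integral
over $\HH$ is half the integral over $\C$, which is a sum of four terms
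\[
\pm\int_\C d\arg(z-c)\wedge d\arg(z-c').
\]
For $c=c'$ the integrand is zero. Otherwise it is $O(|z-c|^{-1})$ near $c$,
$O(|z-c'|^{-1})$ near $c'$ and $O(|z|^{-3})$ at infinity, so the integral converges
absolutely. The reflection in the line through $c$ and $c'$ changes the sign of both
factors. It thus preserves the integrand and reverses the orientation, and the integral
vanishes.
$\square$

\end{document}
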